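\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,slashed,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pos}{\mathrm{Pos}^{\mathrm{Spin}}_n}
\newcommand{\Diff}{\mathrm{Diff}^{\mathrm{Spin}}(M)}
\newcommand{\Rsc}{\mathcal{R}^{\mathrm{sc}>0}(M,N)}
\newcommand{\B}{\mathrm{B}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Dirac}{\slashed{D}}
\newcommand{\Sp}{\slashed{S}}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Aut}{Aut}

\title{Cone Points and Bordism Classes of Positive Scalar Curvature Metrics on Manifolds with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
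\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of Cecchini, Seyedhosseini and Zenobi. It says that a spin manifold with boundary of dimension $4k+3\geq7$, which has relative torsion and one collared metric of positive scalar curvature, has infinitely many bordism classes of such metrics, even modulo spin diffeomorphisms. The proof uses no $\eta$-invariants and quotes no index theorem. We close up a hypothetical bordism with flat cone points and obtain a contradiction from a linear change of variables in Euclidean space. The argument needs only an element of finite order in the fundamental group which lies outside the normal closure of the fundamental group of the boundary.
\end{abstract}

\section{Introduction}

Torsion in the fundamental group of a spin manifold is a well-known source of non-bordant metrics of positive scalar curvature (psc). Botvinnik and Gilkey \cite{BG95} detected such metrics on closed manifolds with finite fundamental group by computing $\eta$-invariants of lens spaces. Using the $L^2$-$\rho$-invariant, Piazza and Schick \cite{PS07} treated all groups with torsion in dimensions $4k+3\geq7$, and showed that the metrics remain distinct modulo diffeomorphisms.

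In \cite[Theorem 6.5]{CSZ}, Cecchini, Seyedhosseini and Zenobi extended this to a compact spin manifold $M$ with boundary $N$. Their hypothesis, called relative torsion, is that some nontrivial finite cyclic subgroup of $\pi_1(M)$ meets the normal closure of the image of $\pi_1(N)$ trivially. They construct a relative $L^2$-$\rho$-invariant and prove its bordism invariance with the higher Atiyah--Patodi--Singer theorem. After establishing its naturality, they obtain its nontriviality from \cite{BG95,PS07}. The metrics are then produced with a surgery lemma of Stolz and Wall's theorem on geometrical connectivity. We know of no other proof. Even for closed manifolds, the shortest route we know, recalled in \cite[Section 2]{PSZ}, uses the $L^2$-index theorem for manifolds with boundary and Donnelly's formula for equivariant $\eta$-invariants.

The purpose of this paper is to prove the theorem without these tools. From analysis we take only basic properties of the Dirac operator, namely the Lichnerowicz formula and finite propagation speed. From geometry and topology we take the Gromov--Lawson--Gajer construction for one handle, elementary handle theory, and the vanishing of rational spin bordism in odd degrees. The result, Theorem \ref{thm:main}, has a slightly weaker hypothesis than relative torsion.

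The proof has three steps. First, we double $M$ and regard the result as a psc bordism class over $\B G$, where $G=Q\rtimes\Aut(Q)$ and $Q=\pi_1(M/N)$. Automorphisms of $Q$ are inner in $G$, so this class is itself invariant under spin diffeomorphisms, and no numerical invariant is needed. Second, we show that a certain difference of lens spaces has infinite order in psc bordism over $\B G$. If a multiple were null-bordant, we could cap off the bordism with cones which are flat at their tips. The index densities of the resulting orbifold and of its $G$-cover would both have integral zero. But they agree away from the tips, and near the tips their difference can be integrated exactly and gives a positive number. Third, we absorb a null-bordant union of lens spaces into $M$ by cancelling the handles of index at most two of a null-bordism, one at a time.

Several ideas are borrowed. The group $Q$, and the double with a trivial cover on its second half, come from \cite{CSZ}. The use of lens spaces comes from \cite{BG95}. The statements of the second and third steps are essentially known \cite{BG95,PS07,CSZ}; what we offer are simpler proofs. Comparing a space with its cover is Atiyah's argument for the $L^2$-index theorem \cite{At76}, whose orbifold version can be found in \cite{WW16}. The contribution of a tip is the fixed point term of Atiyah and Bott \cite{AB68}, and the same sum appears as a $\rho$-invariant in \cite{PSZ}. Xie and Yu \cite{XY17} use semidirect products to control the action of diffeomorphisms on higher $\rho$-invariants. The third step is a variant of classical handle trading \cite{Wa71}.

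The second section recalls the bordism groups, and the third contains the analytic preliminaries. The three steps above are carried out in the fourth, fifth and sixth sections, the last of which ends with the theorem and its consequences.

\section{Relative psc bordism groups}

Throughout, $n=4k+3>4$. Metrics on manifolds with boundary are collared, that is, they are products near the boundary. Doubles get their smooth structure from the collar given by the normal exponential map. We write $-P$ for a spin manifold $P$ with the opposite orientation and spin structure. The following is \cite[Definition 2.2]{CSZ} for an inclusion.

\begin{definition}
Let $(A,B)$ be a CW pair. A cycle $(P,F,h)$ consists of a compact spin $n$-manifold $P$, a map $F\colon(P,\partial P)\to(A,B)$ and a psc metric $h$ on $P$. A null-bordism of it is a compact spin manifold $V$ with boundary $P\cup\partial_iV$ and corner $P\cap\partial_iV=\partial P$, together with
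\begin{itemize}
\item an extension of $F$ to a map $(V,\partial_iV)\to(A,B)$, and
\item an extension of $h$ to a psc metric which is collared along both faces and bicollared at the corner.
\end{itemize}
Two cycles are identified if their difference is null-bordant. Under disjoint union the classes form an abelian group $\Pos(A,B)$. For $B=\varnothing$ we write $\Pos(A)$.
\end{definition}

A cylinder shows that the class of a cycle depends only on the homotopy class of $F$.

From now on, $M$ is a compact connected spin $n$-manifold with connected boundary $N$; for other boundaries see Remark \ref{rem:boundary}. Put $\Gamma=\pi_1(M)$ and $\Lambda=\pi_1(N)$. As in \cite{CSZ}, we use a mapping cylinder to make $\B\Lambda$ a subcomplex of $\B\Gamma$, and we fix a map $c\colon(M,N)\to(\B\Gamma,\B\Lambda)$ classifying the two universal covers. Let $\Rsc$ be the space of collared psc metrics on $M$. The group $\Diff$ of diffeomorphisms preserving the spin structure acts on it by pullback.

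\begin{definition}
For $g\in\Rsc$, put $\cl(g)=[M,c,g]\in\Pos(\B\Gamma,\B\Lambda)$. Two metrics are $(\pi_1(M),\pi_1(N))$-bordant if $\cl$ takes the same value on them.
\end{definition}

\section{Analytic preliminaries}

We will work with complete spin orbifolds $X$ of dimension $n+1$ with isolated singular points. Near such a point, $X$ is the quotient of a ball by a finite group whose action is lifted to the spinor bundle $\Sp=\Sp^+\oplus\Sp^-$, and a spinor on $X$ is an invariant spinor on the ball. We use two standard facts about the Dirac operator $\Dirac$.
\begin{itemize}
\item[(A1)] It is essentially self-adjoint on compactly supported smooth spinors, and $\Dirac^2=\nabla^*\nabla+\mathrm{scal}/4$.
\item[(A2)] Let $f$ be a Schwartz function with Fourier transform supported in $[-\varepsilon,\varepsilon]$. Then $f(\Dirac)$ has a smooth kernel supported within distance $\varepsilon$ of the diagonal. Its value at $(x,x)$ depends only on the ball of radius $2\varepsilon$ about $x$.
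\end{itemize}
For manifolds see \cite{Ch73,CGT82,LM89}. The proofs rest on elliptic regularity and the local energy estimate for the wave equation, and apply unchanged to invariant spinors in a chart; compare \cite{Ma05,WW16}.

Given $\varepsilon>0$, fix a real even Schwartz function $\phi$ with $\phi(0)=1$ and Fourier transform supported in $[-\varepsilon/2,\varepsilon/2]$. Then (A2) applies to both $\phi$ and $\phi^2$. At regular points we define the \emph{index density} of $X$ as the supertrace of the kernel of $\phi^2(\Dirac)$ on the diagonal:
$$e_X(x)=\str\big(\phi^2(\Dirac)(x,x)\big).$$

\begin{lemma}\label{lem:vanish}
Let a countable discrete group $G$ act properly on $X$ by spin isometries, freely outside a discrete set and with compact quotient $Z$. Suppose that the scalar curvature is nonnegative, and is positive somewhere on each component of $X$. Then the $G$-invariant function $e_X$ satisfies $\int_Ze_X=0$.
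\end{lemma}

\begin{proof}
By (A1), a harmonic $L^2$-spinor is parallel and vanishes where $\mathrm{scal}>0$, so it is zero. Hence $\mathrm{sign}(\Dirac)$ is a $G$-equivariant unitary operator which exchanges $L^2(\Sp^+)$ and $L^2(\Sp^-)$ and commutes with $\phi(\Dirac)$. Put
$$T=\mathrm{sign}(\Dirac)\,\phi(\Dirac)\colon L^2(\Sp^+)\to L^2(\Sp^-).$$
Then $T^*T$ and $TT^*$ are the restrictions of $\phi^2(\Dirac)$ to $L^2(\Sp^+)$ and $L^2(\Sp^-)$.

Let $\mathcal F$ be a relatively compact measurable fundamental domain. Write $\chi_\sigma$ for the characteristic function of $\sigma\mathcal F$, and $\chi=\chi_1$. Since $T$ is equivariant, its Hilbert--Schmidt norms satisfy
$$\|T\chi\|^2=\sum_{\sigma\in G}\|\chi_\sigma T\chi\|^2=\sum_{\sigma\in G}\|\chi T\chi_{\sigma^{-1}}\|^2=\|\chi T\|^2=\|T^*\chi\|^2 .$$
The two ends of this chain are the integrals over $\mathcal F$ of the trace of $\phi^2(\Dirac)(x,x)$ on $\Sp^+$ and on $\Sp^-$. They are finite, and their difference is $\int_Ze_X$.
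\end{proof}

\section{The doubling homomorphism}

By van Kampen's theorem, $c$ identifies $\pi_1(M/N)$ with $\pi_1(\B\Gamma/\B\Lambda)$, and this group is the quotient $Q$ of $\Gamma$ by the normal closure of the image of $\Lambda$. Put
$$G=Q\rtimes\Aut(Q).$$
This group is countable, because $Q$ is finitely generated. Choose a map $u\colon\B\Gamma\to\B G$ which is constant on $\B\Lambda$ and such that the induced map on $\B\Gamma/\B\Lambda$ gives the inclusion $Q\subset G$ on fundamental groups.

Let $(P,F,h)$ be a cycle over $(\B\Gamma,\B\Lambda)$. Its double $\D P=P\cup_{\partial P}-P$ carries the doubled psc metric $\D h$. We map $\D P$ to $\B G$ by $u\circ F$ on the first half and by the constant map on the second half.

\begin{proposition}\label{prop:double}
This construction defines a homomorphism
$$\delta\colon\Pos(\B\Gamma,\B\Lambda)\to\Pos(\B G)$$
with the following properties.
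\begin{enumerate}
\item If $P$ is closed, then $\delta[P,F,h]=[P,u\circ F,h]-[P,\mathrm{const},h]$.
\item $\delta(\cl(\Psi^*g))=\delta(\cl(g))$ for all $g\in\Rsc$ and $\Psi\in\Diff$.
\end{enumerate}
\end{proposition}

\begin{proof}
The construction respects sums and inverses. If $V$ is a null-bordism of $P$, then $V\cup_{\partial_iV}-V$, mapped to $\B G$ by the same rule, is a psc null-bordism of $\D P$. So $\delta$ is well defined, and the first property is immediate.

For the second, note that the map $\D M\to\B G$ factors as $v\circ q$. Here $q\colon\D M\to M/N$ collapses the second half, and $v\colon M/N\to\B G$ induces the inclusion $Q\subset G$. Let $\bar\Psi$ be the homeomorphism of $M/N$ induced by $\Psi$. The double of $\Psi$ is a spin isometry from $\D(\Psi^*g)$ to $\D g$, so
$$\delta(\cl(g))=[\D M,\,v\circ\bar\Psi\circ q,\,\D(\Psi^*g)].$$
The homomorphisms $Q\to G$ induced by $v\circ\bar\Psi$ and by $v$ differ by conjugation with the element $\bar\Psi_*\in\Aut(Q)\subset G$. These two maps to $\B G$ are therefore freely homotopic, and the right-hand side equals $\delta(\cl(\Psi^*g))$.
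\end{proof}

\section{The order of lens spaces in psc bordism}

Put $d=2k+2$, so that $\mathbb{R}^{n+1}=\mathbb{C}^d$. Let the group $C_m$ of $m$-th roots of unity act by
$$\zeta\cdot(z_1,\dots,z_d)=(\zeta z_1,\bar\zeta z_2,\dots,\zeta z_{d-1},\bar\zeta z_d).$$
These transformations lie in $\mathrm{SU}(d)$. They therefore lift to spinors, where they act in the natural way on $\Sp^\pm=\bigwedge^{\mathrm{even}/\mathrm{odd}}\mathbb{C}^d$. Consequently
\begin{equation}\label{eq:det}
\str(\zeta)=\det\nolimits_{\mathbb{C}}(1-\zeta)=|1-\zeta|^{d},\qquad \det\nolimits_{\mathbb{R}}(1-\zeta)=|1-\zeta|^{2d}.
\end{equation}

Let $\mathbb{B}$ be a ball in $\mathbb{C}^d$ with a metric $\mathrm{d}t^2+a(t)^2g_{S^n}$, where $a$ is smooth and concave, $a(t)=t$ for $t\leq1/2$, and $a=1$ near the boundary. This metric is collared, has nonnegative curvature, and is Euclidean for $t\leq1/2$. The boundary of the spin orbifold $\mathbb{B}/C_m$ is the round lens space $L=S^n/C_m$. For a homomorphism $\theta\colon C_m\to G$, let $L_\theta$ be the cycle given by $L\to\B C_m\to\B G$. We write $L_1$ when $\theta$ is trivial.

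\begin{proposition}\label{prop:lens}
If $\theta$ is nontrivial, then $[L_\theta]-[L_1]$ has infinite order in $\Pos(\B G)$.
\end{proposition}

\begin{proof}
Suppose that its order is $s<\infty$. Then there is a compact psc spin manifold $Z_0$, with a $G$-cover, whose boundary consists of $s$ copies of $-L_\theta$ and $s$ copies of $L_1$. Glue $\mathbb{B}/C_m$ to each of the former, calling these the $\theta$-caps, and glue $-\mathbb{B}/C_m$ to each of the latter. This gives a closed spin orbifold $Z$.

Extend the cover by $G\times_{C_m}\mathbb{B}$ over the $\theta$-caps, and trivially over the other caps. We get a complete spin orbifold $X$ with $X/G=Z$. Over a $\theta$-cap it is a disjoint union of copies of $\mathbb{B}/K$, where $K=\ker\theta$. Lemma \ref{lem:vanish} applies to $G$ acting on $X$, and also to the trivial group acting on $Z$. For every $\varepsilon>0$ we thus have
\begin{equation}\label{eq:zero}
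\int_Z(e_Z-e_X)=0.
\end{equation}

Let $Z'\subset Z$ be the complement of the regions $\{t<1/4\}$ of the $\theta$-caps. Away from the tips of these caps, $X\to Z$ is locally trivial. By compactness we can choose $\varepsilon<1/8$ so small that it is trivial over the $2\varepsilon$-ball about each point of $Z'$. We also require $\varepsilon<|1-\zeta|/4$ for all $\zeta\neq1$ in $C_m$. By (A2), $e_Z=e_X$ on $Z'$.

On each of the $s$ remaining regions, (A2) allows us to compute $e_Z$ in $\mathbb{C}^d/C_m$ and $e_X$ in $\mathbb{C}^d/K$. On $\mathbb{C}^d$ the operator $\Dirac^2$ is the scalar Laplacian, and $\phi^2$ is even. Hence $\phi^2(\Dirac)$ is convolution with a radial function $\kappa$, which is supported in $\{|x|\leq\varepsilon\}$ and has integral $\phi^2(0)=1$. Restricting this convolution to spinors invariant under a subgroup $C\subset C_m$ shows that the kernel on $\mathbb{C}^d/C$ is $\sum_{\zeta\in C}\kappa(x-\zeta y)\,\zeta$. Therefore
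$$e_Z(x)-e_X(x)=\sum_{\zeta\in C_m\setminus K}\str(\zeta)\,\kappa(x-\zeta x)\qquad(0<|x|<1/4).$$
Each summand vanishes for $|x|\geq1/4$, by the choice of $\varepsilon$. The substitution $y=x-\zeta x$ and \eqref{eq:det} now give
$$\int_Z(e_Z-e_X)=\frac{s}{m}\sum_{\zeta\in C_m\setminus K}\str(\zeta)\int_{\mathbb{C}^d}\kappa(x-\zeta x)\,\mathrm{d}x=\frac{s}{m}\sum_{\zeta\in C_m\setminus K}\frac{1}{|1-\zeta|^{d}}.$$
Since $K\neq C_m$, this is positive, contradicting \eqref{eq:zero}.
\end{proof}

\section{Geometric application}

It remains to turn lens spaces into metrics on $M$. We use the surgery theorem in the following form.

\begin{theorem}[\cite{GL80,Ga87}; see also \cite{Wal11}]\label{thm:surgery}
Let $P$ be a compact $n$-manifold with a psc metric $h$. Let $W$ be obtained from $P\times[0,1]$ by attaching a handle of index at most $n-2$ to the interior of $P\times\{1\}$. Then $h$ extends to a psc metric on $W$ which is collared at both ends and is the product of $h$ with an interval near $\partial P\times[0,1]$.
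\end{theorem}

Below, all handles are attached to the outgoing end of a bordism, away from $N$.

\begin{lemma}\label{lem:cancel}
Let $W$ be obtained from $M\times[0,1]$ by attaching handles of index at most $2$. Suppose that the spin structure and the map $c$ on $M\times\{0\}$ are extended over $W$. Then one can attach further handles of index at most $3$, and extend the spin structure and the map over them, so that the result is diffeomorphic to $M\times[0,1]$ relative to $M\times\{0\}$ and a neighbourhood of $N\times[0,1]$.
\end{lemma}

\begin{proof}
We use induction on the number of handles. Let $H$ be the first handle, let $i$ be its index, and put $W_1=M\times[0,1]\cup H$. Let $M^\circ$ be $M\times\{1\}$ with the attaching region of $H$ removed. The attaching sphere has codimension at least $3$, so $M^\circ$ is connected and $\pi_1(M^\circ)\to\Gamma$ is an isomorphism.

We find an $i$-sphere $\Sigma$ in the outgoing end of $W_1$ which meets the belt sphere of $H$ transversally in one point, and along which an $(i+1)$-handle $H'$ can be attached so that the spin structure and the map extend.
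\begin{itemize}
\item If $i=0$, take one point in $\partial H$ and one in $M^\circ$, and attach $H'$ compatibly with the orientations.
\item If $i=1$, close up a parallel copy of the core of $H$ by an arc in $M^\circ$. Since $\pi_1(M^\circ)\to\Gamma$ is onto, the arc can be chosen so that the resulting circle is null-homotopic in $\B\Gamma$. For one of its two normal framings the spin structure extends over $H'$.
\item If $i=2$, take a parallel copy of the core of $H$. Its boundary is null-homotopic in $\B\Gamma$, hence in $M^\circ$. As $n\geq5$, it bounds an embedded disc there, and the two discs form $\Sigma$. The normal bundle of $\Sigma$ is trivial because $W_1$ is spin. The spin structure extends because $\Sigma$ is simply connected, and the map extends because $\pi_2(\B\Gamma)=0$.
\end{itemize}

The attaching spheres of the other handles of $W$ have dimension at most $1$, and $1+2<n$. By general position we may assume that these handles, one after the other, are attached away from a neighbourhood of $\Sigma$. So $H'$ can be attached to $W$, and $W\cup H'$ is obtained from $W_1\cup H'$ by attaching the other handles. By the cancellation theorem \cite[Theorem 5.4]{Mi65}, $W_1\cup H'$ is diffeomorphic to $M\times[0,1]$ in the required relative sense. The induction hypothesis therefore applies to $W\cup H'$.
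\end{proof}

\begin{proposition}\label{prop:realise}
Let $(P,F,h)$ be a closed cycle over $\B\Gamma$ such that $(P,F)$ is zero in $\Omega^{\mathrm{Spin}}_n(\B\Gamma)$. For every $g\in\Rsc$ there is $g'\in\Rsc$, equal to $g$ near $N$, with
$$\cl(g')=\cl(g)+[P,F,h].$$
\end{proposition}

\begin{proof}
Choose a spin null-bordism of $(P,F)$, with a handle decomposition ordered by index. Let $U$ be the union of the handles of index at most $2$. Read from $P$, the remaining handles have index at most $n-2$. By Theorem \ref{thm:surgery}, $\partial U$ carries a psc metric representing $[P,F,h]$, so we may assume that $P=\partial U$.

Apply Lemma \ref{lem:cancel} to $W=(M\times[0,1])\sqcup U$, where the cylinder is mapped to $\B\Gamma$ through $c$. The outgoing end of $W$ is $M\sqcup P$. The new handles form a spin bordism over $(\B\Gamma,\B\Lambda)$ from $M\sqcup P$ to the far end of a cylinder on $M$. That end is thus $M$, with its given spin structure and with a map homotopic to $c$ relative to $N$. Since $3\leq n-2$, Theorem \ref{thm:surgery} extends $g\sqcup h$ over this bordism, as a product near $N$. Let $g'$ be the metric on the far end.
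\end{proof}

\begin{theorem}\label{thm:main}
Let $M$ be a compact connected spin manifold of dimension $n=4k+3>4$ with boundary $N$, and let $g_0\in\Rsc$. Suppose that $\pi_1(M)$ has an element of finite order outside the normal closure of the image of $\pi_1(N)$. (This holds if $\pi_1(N)\to\pi_1(M)$ has relative torsion.) Then there are $g_1,g_2,\ldots\in\Rsc$, all equal to $g_0$ near $N$, such that for $i\neq j$ no metric in the $\Diff$-orbit of $g_i$ is $(\pi_1(M),\pi_1(N))$-bordant to a metric in the orbit of $g_j$.
\end{theorem}

\begin{proof}
Let the given element have order $m$. It defines a homomorphism $C_m\to\Gamma$, and the composition $\theta\colon C_m\to\Gamma\to Q\subset G$ is nontrivial. Let $\ell\in\Pos(\B\Gamma,\B\Lambda)$ be the class of the round lens space with the map $L\to\B C_m\to\B\Gamma$.

The space $\B C_m$ is rationally acyclic, and rational spin bordism vanishes in odd degrees \cite{St68}. Hence $\Omega_n^{\mathrm{Spin}}(\B C_m)\otimes\mathbb{Q}=0$, and for some $r\geq1$ the union of $r$ copies of $L$ bounds a spin manifold over $\B C_m$. Proposition \ref{prop:realise} gives metrics $g_j$, equal to $g_0$ near $N$, with $\cl(g_j)=\cl(g_0)+jr\ell$. By Proposition \ref{prop:double},
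$$\delta(\cl(\Psi^*g_j))=\delta(\cl(g_0))+jr\big([L_\theta]-[L_1]\big)\qquad\text{for all }\Psi\in\Diff.$$
By Proposition \ref{prop:lens}, the right-hand sides are pairwise distinct.
\end{proof}

\begin{corollary}
Under the hypotheses of Theorem \ref{thm:main}, there are infinitely many $(\pi_1(M),\pi_1(N))$-bordism classes in $\Rsc$. Moreover, both $\Rsc$ and $\Rsc/\Diff$ have infinitely many path components.
\end{corollary}

\begin{proof}
The function $\delta\circ\cl$ is $\Diff$-invariant and takes infinitely many values, so it suffices to show that it is locally constant. A metric near $g$ has the same normal collar as $g$ after pullback by a diffeomorphism near the identity. The two doubles are then nearby psc metrics on one closed manifold. They are therefore isotopic through psc metrics, and hence bordant.
\end{proof}

\begin{remark}
The hypothesis of Theorem \ref{thm:main} is weaker than relative torsion. For example, the inclusion $C_2\subset C_4$ satisfies it but has no relative torsion.
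\end{remark}

\begin{remark}\label{rem:boundary}
If $N$ is disconnected, let $\B\Lambda$ be the disjoint union of the classifying spaces of the fundamental groups of its components. The map $c$ still identifies $Q=\pi_1(M/N)$ with $\pi_1(\B\Gamma/\B\Lambda)$. The kernel of $\Gamma\to Q$ is the normal closure of the images of all these groups, and the proof goes through unchanged for an element of finite order outside this kernel. If $N$ is empty, read $M$ for $M/N$ and $\B\Gamma$ for $\B\Gamma/\B\Lambda$. One then obtains the theorem of Piazza and Schick mentioned in the introduction.
\end{remark}

\end{document}
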